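\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title[Fractional powers in degree growth]
{Fractional powers in the growth of degrees and heights under rational self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a dominant rational self-map on a projective space, with first
dynamical degree $\delta_f$. Silverman conjectured that the polynomial growth
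rate of $\deg(f^n)/\delta_f^n$ is an integer. We show that integrality fails
beyond the leading term. For every sufficiently large non-integral rational
number $\beta$, we construct a map over $\Q$ for which $\deg(f^n)/\delta_f^n$
equals a polynomial in $n$ plus $(c+o(1))n^\beta$, with $c>0$. The same
fractional power appears in the heights along a Zariski dense orbit. We also
give an explicit map on $\P^3$ for which $\deg(f^n)/\delta_f^n$ converges, but
only at a polynomial rate. Thus the exponential error term known for
non-resonant maps does not extend to resonant ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $f\colon\P^N\dashrightarrow\P^N$ be a dominant rational self-map defined
over $\Q$. Its \emph{degree} $\deg(f)$ is the common degree of coprime
homogeneous polynomials defining it, and its (\emph{first}) \emph{dynamical
degree} is
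\[
\delta_f:=\lim_{n\to\infty}\deg(f^n)^{1/n}.
\]
We write $\lambda_2(f)$ for the second dynamical degree. One always has
$\lambda_2(f)\le\delta_f^2$, and we call $f$ \emph{resonant} if equality holds.
The \emph{degree series} of $f$ is
\[
D_f(t):=\sum_{n\ge0}\deg(f^n)t^n .
\]

The number $\delta_f$ records only the exponential rate of growth. For the
factor that remains, Silverman proposed the following.

\begin{conj}[{see \cite[Conjecture 2]{Sil}}]\label{conj:Sil}
The infimum of the numbers $\ell\ge0$ such that
$\deg(f^n)=O(n^\ell\delta_f^n)$ is an integer.
\end{conj}

The original statement also bounds this integer by $N$. That part is false,
see \cite[Remark 1.3]{Hu}.

For non-resonant maps much more is known. Boucksom, Favre and Jonsson
\cite{BFJ} in dimension two, and Dang and Favre \cite[Theorem 1]{DF} in every
dimension, proved that
\begin{equation}\label{eq:gap}
\deg(f^n)=c\,\delta_f^n+O(\eta^n)
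\quad\text{for some $c>0$ and $\eta<\delta_f$}.
\end{equation}
In particular $D_f$ is meromorphic near $1/\delta_f$. Hu
\cite[Theorem 1.5]{Hu} recently extended \eqref{eq:gap} to every codimension
and every characteristic. For an arbitrary $f$ he proved that
$\deg(f^n)=O(n^{2N-2}\delta_f^n)$, see \cite[Theorem 1.1]{Hu}.

In the resonant case $\deg(f^n)/\delta_f^n$ may oscillate, or grow like a power
of $n$, so \eqref{eq:gap} cannot hold as it stands. The results above leave
open how regular the sequence must be when it does have an asymptotic
expansion.

\begin{ques}\label{ques}
Let $f$ be resonant.
\begin{itemize}
\item[(i)] If $\deg(f^n)/\delta_f^n$ has an asymptotic expansion in powers of
$n$, are the exponents that occur integers?
\item[(ii)] If $\deg(f^n)/\delta_f^n$ converges, does it converge exponentially
fast?
\end{itemize}
\end{ques}

Both answers are positive whenever $D_f$ is meromorphic on a neighborhood of
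its closed disc of convergence. We prove that both are negative in general.

\begin{thm}\label{thm:main}
There are constants $\kappa\in(0,1)$ and $\beta_*>0$ with the following
property. Let $\beta$ be a non-integral rational number such that
$1-\kappa<\beta<1$ or $\beta\ge\beta_*$. Then there exist a dominant rational
self-map $f$ on some $\P^N$ defined over $\Q$, a polynomial $Q\in\Q[n]$, and a
constant $c>0$ such that $\delta_f\ge2$ is an integer and
\[
\frac{\deg(f^n)}{\delta_f^n}=Q(n)+c\,n^{\beta}+o(n^\beta).
\]
\end{thm}

So every non-zero class in $\Q/\Z$ occurs as an exponent at the dominant
singularity of a degree series (Corollary \ref{cor:series}).

The same maps exhibit fractional powers on the arithmetic side. Let $h$ be the
logarithmic Weil height on $\P^N(\Q)$. For a surjective endomorphism, heights
along an orbit are governed by the Jordan blocks of the action on divisor
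classes \cite{KS}. Sano \cite{Sano} showed that, for an orbit of arithmetic
degree $\alpha>1$, they grow like $n^\ell\alpha^n$ with $\ell$ an integer.

\begin{thm}\label{thm:height}
The map $f$ in Theorem \ref{thm:main} can be chosen so that the following
holds. There is a point $P\in\P^N(\Q)$ whose forward orbit is well-defined and
Zariski dense, and such that
\[
\frac{h(f^n(P))}{\delta_f^n}=E(n)+c'\,n^\beta+o(n^\beta).
\]
Here $c'>0$, and $E$ is a real linear recurrence sequence whose characteristic
roots have modulus one.
\end{thm}

The dimension $N$ in these theorems is large. Question \ref{ques} (ii) already
fails in dimension three.

\begin{thm}\label{thm:three}
Let $f\colon\P^3\dashrightarrow\P^3$ be given in affine coordinates by
\[
f(x_1,x_2,z)=\bigl(x_1^3x_2^4,\ x_1^{-4}x_2^3,\ z^5+x_1^6x_2^8\bigr),
\]
and define $e_n$ by $\deg(f^n)=(4+2\sqrt2-e_n)\,5^n$.
\begin{itemize}
\item[(i)] There are constants $a,b>0$ such that $n^{-a}\le e_n\le n^{-b}$ for
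all large $n$.
\item[(ii)] We have $\limsup_{n\to\infty}n^2e_n>0$.
\item[(iii)] The series $D_f$ has no meromorphic continuation to a neighborhood
of $1/5$.
\end{itemize}
\end{thm}

\begin{rmk}
We do not settle Conjecture \ref{conj:Sil}. In our examples $\deg Q>\beta$, so
the leading exponent is an integer. What Theorem \ref{thm:main} shows is that
the conjecture cannot be strengthened to the lower order terms. It also shows
that the conjecture cannot be proved by establishing that the dominant
singularity of $D_f$ is a pole, even among maps for which
$\deg(f^n)/(n^\ell\delta_f^n)$ has a positive limit.
\end{rmk}

\begin{rmk}\label{rmk:earlier}
The following earlier results are close to ours in statement or in method.
\begin{itemize}
\item[(1)] (\cite{FJ}) The degree sequence of a polynomial self-map on the
affine plane satisfies a linear recurrence.
\item[(2)] (\cite{FW}, \cite{Lin}) Conjecture \ref{conj:Sil} holds for monomial
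maps.
\item[(3)] (\cite{HP}) A monomial map whose dominant eigenvalues have irrational
argument can have a degree sequence satisfying no linear recurrence. In those
examples $\deg(f^n)/\delta_f^n$ oscillates. The use of an irrational rotation
in our construction goes back to this paper.
\item[(4)] (\cite{BDJ}) Composing such a monomial map with a birational
involution can produce a transcendental dynamical degree. Those maps are
non-resonant, so they satisfy \eqref{eq:gap}.
\item[(5)] (\cite{OW}) Ouaknine and Worrell used linear recurrence sequences of
the shape $n(1-\cos n\theta)+O(1)$, whose sign changes detect small values of
$n\theta$ modulo $2\pi$, to relate the positivity problem to Diophantine
approximation. Our sequences are variants of theirs. We raise $1-\cos n\theta$
to a high power, so that the sign changes can be counted asymptotically by
Baker's theorem.
\end{itemize}
\end{rmk}

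\subsection*{Notation}
\begin{itemize}
\item We put $y^+:=\max\{y,0\}$ for $y\in\R$.
\item We fix
\[
\zeta:=\frac{3+4\sqrt{-1}}{5},\qquad
g(s):=|1-\zeta^s|^2=2-\zeta^s-\zeta^{-s}\in\Q\quad(s\in\Z).
\]
The number $\zeta$ has modulus one. It is not an algebraic integer, hence not a
root of unity.
\item An \emph{exponential polynomial} is a real sequence of the form
$s\mapsto\sum_{|l|\le K}P_l(s)\zeta^{ls}$ with $P_l\in\C[s]$. The partial sums
of an exponential polynomial again form an exponential polynomial.
\item For sequences $a_n$ and $b_n$, we write $a_n\sim b_n$ if $a_n/b_n\to1$.
We write $a_n\asymp b_n$ if $a_n/b_n$ lies between two positive constants for
all large $n$.
\end{itemize}

\subsection*{Outline of this paper}
Section \ref{sec:Laurent} expresses the degree of a Laurent polynomial map as a
sum of weighted degrees. Section \ref{sec:arcs} evaluates sums supported on the
visits of $\zeta^s$ to shrinking arcs, which is where the fractional powers come
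from. We prove Theorem \ref{thm:three} in Section \ref{sec:three}, Theorem
\ref{thm:main} in Section \ref{sec:main}, and Theorem \ref{thm:height} in
Section \ref{sec:height}.

\section{Degrees of Laurent polynomial maps}\label{sec:Laurent}

Let $N=m+r$ and $R:=\Q[x_1^{\pm1},\dots,x_m^{\pm1},z_1,\dots,z_r]$. For
$0\ne F\in R$ and $1\le\nu\le m$, put $d_\nu(F):=-\ord_{x_\nu}F$. Let
$d_\infty(F)$ be the largest total degree of a monomial of $F$.

\begin{lem}\label{lem:degree}
Let $f\colon\P^N\dashrightarrow\P^N$ be given in affine coordinates by non-zero
elements $F_1,\dots,F_N$ of $R$. Then
\[
\deg(f)=\sum_{\nu\in\{1,\dots,m,\infty\}}
\max\{0,d_\nu(F_1),\dots,d_\nu(F_N)\}.
\]
\end{lem}

\begin{proof}
Let $n_\nu$ be the $\nu$-th summand and put $G:=\prod_{\nu=1}^m x_\nu^{n_\nu}$.
Then $G,GF_1,\dots,GF_N$ are polynomials. A common irreducible factor would be
some $x_\nu$ with $n_\nu>0$. But $x_\nu$ does not divide $GF_i$ when
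$d_\nu(F_i)=n_\nu$, so these polynomials are coprime. The largest of their
degrees is $n_1+\dots+n_m+n_\infty$. Homogenizing them to this degree introduces
no common factor.
\end{proof}

\begin{lem}\label{lem:tropical}
Let $F,G\in R$ be non-zero with non-negative coefficients. For every
$\nu\in\{1,\dots,m,\infty\}$ we have
\[
d_\nu(FG)=d_\nu(F)+d_\nu(G),\qquad
d_\nu(F+G)=\max\{d_\nu(F),d_\nu(G)\}.
\]
\end{lem}

\begin{proof}
The function $d_\nu$ is the maximum of a linear form on the exponents of the
monomials that occur. No monomial cancels in $FG$ or in $F+G$.
\end{proof}

All the maps below are given by elements of $R$ with non-negative coefficients,
and their $x$-coordinates are monomials in the $x_\nu$. The same is then true of
their iterates, so both lemmata apply to the iterates.

\section{Sums over shrinking arcs}\label{sec:arcs}

\subsection{Equidistribution}
Our Diophantine input is the following case of Baker's theorem (see \cite{BW}).
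It is obtained from the lower bound for the non-zero linear form
$q\log\zeta-2j\log(-1)$.

\begin{thm}[Baker]\label{thm:Baker}
There are constants $c_0>0$ and $\tau\ge1$ such that
$|\zeta^q-1|\ge c_0q^{-\tau}$ for every integer $q\ge1$.
\end{thm}

From now on we put $\kappa:=1/(\tau+1)$. Let $\mu$ be the Haar probability
measure on the unit circle.

\begin{lem}\label{lem:equi}
There is a constant $C_0$ such that
\[
\Bigl|\sum_{s\in I}F(\zeta^s)-L\int F\,d\mu\Bigr|\le C_0\Var(F)\,L^{1-\kappa}
\]
for every set $I$ of $L\ge1$ consecutive integers and every real function $F$ of
bounded variation on the unit circle.
\end{lem}

\begin{proof}
Let $\Delta$ be the discrepancy of $(\zeta^s)_{s\in I}$. By Theorem
\ref{thm:Baker} we have $|\sum_{s\in I}\zeta^{qs}|\le2c_0^{-1}q^\tau$. The
Erd\H os--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN} therefore gives
\[
L\Delta=O\Bigl(\frac LH+\sum_{q=1}^H q^{\tau-1}\Bigr)
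=O\Bigl(\frac LH+H^\tau\Bigr)
\]
for every integer $H\ge1$. Taking $H=\lfloor L^\kappa\rfloor$, we get
$L\Delta=O(L^{1-\kappa})$. By Koksma's inequality
\cite[Chapter 2, Theorem 5.1]{KN}, the left hand side in the lemma is at most
$\Var(F)L\Delta$.
\end{proof}

\subsection{One summation}

\begin{lem}\label{lem:window}
Let $b>\gamma\ge0$ be real numbers and $k\ge1$ an integer. Assume that
\[
\sigma:=\frac{b-\gamma}{2k}<\kappa .
\]
Let $(a_s)_{s\ge0}$ be a real sequence with $a_s\sim as^\gamma$, where $a>0$.
Then
\[
\sum_{0\le s<n}\bigl(a_s-s^bg(s)^k\bigr)^+
\sim\frac{a'}{\gamma+1-\sigma}\,n^{\gamma+1-\sigma},
\qquad a':=\frac{2k\,a^{1+1/(2k)}}{\pi(2k+1)} .
\]
\end{lem}

\begin{proof}
For $X,Y>0$, put $F_{X,Y}(w):=(X-Y|1-w|^{2k})^+$ on the unit circle. We have
$\Var(F_{X,Y})\le2X$. Put $\rho:=(X/Y)^{1/(2k)}$ and substitute
$w=\exp(\sqrt{-1}\rho u)$. As $\rho\to0$ we obtain
\begin{equation}\label{eq:integral}
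\int F_{X,Y}\,d\mu\sim\frac{X\rho}{2\pi}\int_{-1}^1(1-u^{2k})\,du
=\frac{2k}{\pi(2k+1)}X\rho .
\end{equation}

Fix $0<\eta<1/2$. Let $t$ be large and $t\le s<(1+\eta)t$. Then the $s$-th term
of our sum lies between $F_{X_-,Y_+}(\zeta^s)$ and $F_{X_+,Y_-}(\zeta^s)$, where
\[
X_-=(1-\eta)at^\gamma,\quad X_+=(1+\eta)^{\gamma+1}at^\gamma,\quad
Y_-=t^b,\quad Y_+=(1+\eta)^bt^b .
\]
In both cases $\rho\asymp t^{-\sigma}$, which tends to $0$. There are
$\eta t+O(1)$ integers $s$ in this range. Apply Lemma \ref{lem:equi} to the two
bounding functions. The error is $O(t^{\gamma+1-\kappa})$, which is
$o(t^{\gamma+1-\sigma})$ because $\sigma<\kappa$. Together with
\eqref{eq:integral}, this shows that there is $t_0(\eta)$ such that
\[
\sum_{t\le s<(1+\eta)t}\bigl(a_s-s^bg(s)^k\bigr)^+
=(1+O(\eta))\,a'\int_t^{(1+\eta)t}u^{\gamma-\sigma}\,du
\]
for $t\ge t_0(\eta)$. The implied constant does not depend on $\eta$ or $t$.

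Add these estimates over the values $t=n(1+\eta)^{-j}$, $j\ge1$, that are at
least $t_0(\eta)$. The remaining terms contribute a quantity bounded
independently of $n$. Since $\gamma+1-\sigma>0$, the assertion follows by letting
$n\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Iterated summation}
Lemma \ref{lem:window} changes the fractional part of the exponent only by a
small amount. We reach an arbitrary fractional part by applying it repeatedly.
Fix an integer $k\ge1$ with $1/(2k)<\kappa$, and then an integer $\beta_*\ge1$
with
\[
\Bigl(1+\frac1{2k}\Bigr)^{-\beta_*}<\kappa .
\]

\begin{prop}\label{prop:tower}
Let $\beta$ be as in Theorem \ref{thm:main} and put $r:=\lfloor\beta\rfloor+1$.
There are $\Q$-valued exponential polynomials $w_1,\dots,w_r$ with the following
properties. We have $w_1(0)=1$, and $w_j(s)\le1$ for all $j$ and all $s\ge0$.
Moreover, the sequences defined by
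\[
a_0(n):=0,\qquad a_j(n):=\sum_{0\le s<n}\bigl(a_{j-1}(s)+w_j(s)\bigr)^+
\quad(1\le j\le r)
\]
satisfy $a_j(n)=O(n^r)$ for all $j$, and $a_r(n)\sim cn^\beta$ for some $c>0$.
\end{prop}

\begin{proof}
For $1\le j\le r$ put
\[
\varepsilon_j:=(r-\beta)\Bigl(1+\frac1{2k}\Bigr)^{j-r}\in\Q\cap(0,1).
\]
We have $\varepsilon_1<\kappa$. Indeed, if $\beta<1$, then $r=1$ and
$\varepsilon_1=1-\beta$. If $\beta\ge\beta_*$, then $r-1\ge\beta_*$. Write
$\varepsilon_1=b_1/(2k_1)$ with positive integers $b_1$ and $k_1$, and set
\[
w_1(s):=1-s^{b_1}g(s)^{k_1},\qquad
w_j(s):=-s^{j-1}g(s)^k\quad(2\le j\le r).
\]

We claim that $a_j(n)\sim c_jn^{j-\varepsilon_j}$ for some $c_j>0$. For $j=1$
this is Lemma \ref{lem:window} applied to the constant sequence $1$, with
$\gamma=0$ and $\sigma=\varepsilon_1$. For $j\ge2$ we apply the lemma to
$a_{j-1}$, with $\gamma=j-1-\varepsilon_{j-1}$ and $b=j-1$. Here
$\sigma=\varepsilon_{j-1}/(2k)<\kappa$, and
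\[
\gamma+1-\sigma=j-\varepsilon_{j-1}\Bigl(1+\frac1{2k}\Bigr)=j-\varepsilon_j .
\]
This proves the claim. Since $r-\varepsilon_r=\beta$, the proposition follows.
\end{proof}

\section{A rational self-map on $\P^3$}\label{sec:three}

\begin{proof}[Proof of Theorem \ref{thm:three}]
For $u=u_1+u_2\sqrt{-1}\in\Z[\sqrt{-1}]$, write $x^u:=x_1^{u_1}x_2^{u_2}$, and
put $\omega:=5\zeta$. Then
\[
x^u\circ f=x^{\omega u},\qquad z\circ f=z^5+x^{2\omega}.
\]
Put $v_1:=-1$, $v_2:=-\sqrt{-1}$ and $v_\infty:=1+\sqrt{-1}$, so that
$d_\nu(x^u)=\re(u\overline{v_\nu})$. The numbers $\xi_\nu:=v_\nu/|v_\nu|$ are
eighth roots of unity.

Let $A^\nu(n):=5^{-n}d_\nu(z\circ f^n)$. By Lemma \ref{lem:tropical},
\[
A^\nu(n+1)=\max\bigl\{A^\nu(n),\,2\re(\zeta^{n+1}\overline{v_\nu})\bigr\},
\]
with $A^1(0)=A^2(0)=0$ and $A^\infty(0)=1$. The powers of $\zeta$ are dense in
the unit circle, and $2\re(\zeta^s\overline{\xi_\nu})=2-|\zeta^s-\xi_\nu|^2$.
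Hence for large $n$ we have
\[
A^\nu(n)=|v_\nu|\Bigl(2-\min_{1\le s\le n}|\zeta^s-\xi_\nu|^2\Bigr)>|v_\nu| .
\]
On the other hand, $d_\nu(x_i\circ f^n)\le5^n|v_\nu|$ for $i=1,2$. So for large
$n$, each maximum in Lemma \ref{lem:degree} is attained by $z\circ f^n$. Since
$2\sum_\nu|v_\nu|=4+2\sqrt2$, we obtain
\begin{equation}\label{eq:en}
e_n=\sum_{\nu\in\{1,2,\infty\}}|v_\nu|\min_{1\le s\le n}|\zeta^s-\xi_\nu|^2
\end{equation}
for large $n$.

(i) Apply Lemma \ref{lem:equi} to the characteristic function of an arc. It
shows that every arc of measure greater than $2C_0n^{-\kappa}$ contains some
$\zeta^s$ with $1\le s\le n$. Thus $e_n=O(n^{-2\kappa})$. In the other
direction,
\begin{equation}\label{eq:eighth}
|\zeta^s-\xi_\nu|\ge\tfrac18|\zeta^{8s}-1| ,
\end{equation}
and so Theorem \ref{thm:Baker} gives $e_n\ge c_1n^{-2\tau}$ for some $c_1>0$.

(ii) Write $\zeta^8=\exp(2\pi\sqrt{-1}\alpha)$ with $\alpha$ irrational, and let
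$q_j$ be the denominators of the convergents of $\alpha$. Let $\|\cdot\|$ denote
the distance to $\Z$. For $j$ large and $1\le s<q_{j+1}$ we have
\[
|\zeta^{8s}-1|\ge4\|s\alpha\|\ge4\|q_j\alpha\|>2/q_{j+1}.
\]
By \eqref{eq:en} and \eqref{eq:eighth}, $e_n\ge(4q_{j+1})^{-2}$ for
$n=q_{j+1}-1$.

(iii) Put $G(t):=\sum_ne_nt^n$, so that $D_f(t/5)=(4+2\sqrt2)/(1-t)-G(t)$. By
(i), the coefficients of $G$ are eventually positive and its radius of
convergence is $1$. By Pringsheim's theorem $G$ is not holomorphic at $t=1$.
Since $e_n\to0$, we have $(1-t)G(t)\to0$ as $t\to1^-$, so $t=1$ is not a pole
either.
\end{proof}

\begin{rmk}
Here $\delta_f=5$ and the topological degree of $f$ is $125$. By the
log-concavity of dynamical degrees, $\lambda_2(f)=25$. So $f$ is resonant, as it
must be in view of \eqref{eq:gap}.
\end{rmk}

\section{Fractional powers in degree growth}\label{sec:main}

We fix $\beta$ as in Theorem \ref{thm:main}, and take $r$, $w_j$ and $a_j$ from
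Proposition \ref{prop:tower}. We will construct a map for which the sequences
$a_j$ measure the poles along the hyperplane $x_1=0$, while the other terms in
Lemma \ref{lem:degree} add up to a polynomial.

\subsection{The weights}
For integers $K,B\ge1$, let $W$ be the space of $\Q$-valued sequences
$s\mapsto\sum_{|l|\le K}P_l(s)\zeta^{ls}$ with $\deg P_l\le B$. Choose $K$ and
$B$ so large that $B\ge r$ and $w_1,\dots,w_r\in W$. The space $W$ consists of
the rational solutions of the linear recurrence with characteristic polynomial
$\prod_{|l|\le K}(X-\zeta^l)^{B+1}\in\Q[X]$, so it has finite dimension.

Put $V:=W^{r+1}$ and $m:=\dim_\Q V$. We write an element of $V\otimes\R$ as
$v=(v^1,\dots,v^{r+1})$, where each $v^j$ is a sequence. The shift
$(Tv)^j(s):=v^j(s+1)$ is an automorphism of $V$. Its eigenvalues have modulus
one, and $\|T^n\|=O(n^B)$. The linear forms $\chi_j(v):=v^j(0)$ satisfy
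\begin{equation}\label{eq:chi}
\chi_j(T^nv)=v^j(n).
\end{equation}
Define two elements of $V$ by
\[
v_1:=(w_1,\dots,w_r,-s^B),\qquad e:=(s^B,\dots,s^B).
\]

\begin{lem}\label{lem:basis}
We can extend $v_1$ to a basis $v_1,\dots,v_m$ of $V$ with the following
properties.
\begin{itemize}
\item[(i)] For $\nu\ge2$ and all $j$, we have $v_\nu^j(s)\le-s^B$ for all large
$s$.
\item[(ii)] The vector $v_\infty:=-(v_1+\dots+v_m)$ equals $Ce$ for a positive
integer $C$.
\end{itemize}
\end{lem}

\begin{proof}
The vectors $v_1$ and $e$ are linearly independent, since $v_1^1(0)=1$,
$e^1(0)=0$ and $e\ne0$. Extend them to a basis $v_1,e,y_3,\dots,y_m$. For a
positive integer $C'$ put
\[
v_2:=-v_1-(y_3+\dots+y_m)-C'e,\qquad v_\nu:=y_\nu-C'e\quad(3\le\nu\le m).
\]
Then $v_1+\dots+v_m=-(m-1)C'e$. This gives (ii), and it shows that the $v_\nu$
span $V$. Every sequence in $W$ is $O(s^B)$, so (i) holds when $C'$ is large.
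\end{proof}

\subsection{The map}
Let $u_1,\dots,u_m$ be the linear forms on $V$ such that $u_\nu(v_\nu)=-1$ and
$u_i(v_\nu)=0$ for $i\ne\nu$. Then $u_i(v_\infty)=1$ for all $i$. Put
$M:=\bigoplus_i\Z u_i$. For $u=\sum_in_iu_i\in M$, write
$x^u:=\prod_ix_i^{n_i}$. With this notation,
\begin{equation}\label{eq:weight}
d_\nu(x^u)=u(v_\nu)\qquad(\nu\in\{1,\dots,m,\infty\}).
\end{equation}

Choose an even integer $\lambda\ge2$ such that $\lambda\,(u_i\circ T)\in M$ for
all $i$ and $\lambda\chi_j\in2M$ for all $j$. Put $X_j:=x^{\lambda\chi_j}$ and
$z_0:=1$. Let $N:=m+r$, and define $f\colon\P^N\dashrightarrow\P^N$ by
\begin{align*}
x_i\circ f&=x^{\lambda\,(u_i\circ T)}&&(1\le i\le m),\\
z_j\circ f&=z_j^\lambda\,(1+z_{j-1}^\lambda X_j)&&(1\le j<r),\\
z_r\circ f&=z_r^\lambda\,(1+z_{r-1}^\lambda X_r)\,(X_{r+1}+X_{r+1}^{-1}).
\end{align*}
The first line defines an isogeny of $\G_m^m$. Each $z_j\circ f$ is
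$z_j^\lambda$ times a non-zero function of the preceding variables. So $f$ is
dominant. We have
\begin{equation}\label{eq:base}
x^u\circ f^n=x^{\lambda^n(u\circ T^n)}\qquad(u\in M).
\end{equation}

For $\nu\in\{1,\dots,m,\infty\}$ and $0\le j\le r$, put
\[
A_j^\nu(n):=\lambda^{-n}d_\nu(z_j\circ f^n).
\]
Then $A_0^\nu=0$. For $j\ge1$ we have $A_j^\nu(0)=0$ if $\nu\ne\infty$, and
$A_j^\infty(0)=1$. By \eqref{eq:chi}, \eqref{eq:weight} and \eqref{eq:base},
\[
d_\nu(X_j\circ f^n)=\lambda^{n+1}v_\nu^j(n).
\]
Let $\iota_j$ be $1$ if $j=r$ and $0$ otherwise. Lemma \ref{lem:tropical} now
gives
\begin{equation}\label{eq:rec}
A_j^\nu(n+1)=A_j^\nu(n)+\bigl(A_{j-1}^\nu(n)+v_\nu^j(n)\bigr)^+
+\iota_j\,|v_\nu^{r+1}(n)| .
\end{equation}

\begin{lem}\label{lem:solve}
For $1\le\nu\le m$, put $S_\nu(n):=-\sum_{0\le s<n}v_\nu^{r+1}(s)$.
\begin{itemize}
\item[(i)] We have $A_j^1=a_j$ for $j<r$, and $A_r^1=a_r+S_1$.
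\item[(ii)] Let $2\le\nu\le m$. Then the sequences $A_j^\nu$ for $j<r$, and the
sequence $A_r^\nu-S_\nu$, are eventually constant.
\item[(iii)] For $1\le j\le r$, the sequence $A_j^\infty$ is a polynomial of
degree $B+j$ with rational coefficients and positive leading coefficient.
\item[(iv)] For every $\nu$ and all large $n$, the $\nu$-th summand of Lemma
\ref{lem:degree} for $f^n$ equals $\lambda^nA_r^\nu(n)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Compare \eqref{eq:rec} with the definition of $a_j$, and note that
$v_1^{r+1}(s)=-s^B\le0$.

(ii) We use induction on $j$. If $A_{j-1}^\nu$ is bounded, then
$A_{j-1}^\nu(n)+v_\nu^j(n)<0$ for large $n$ by Lemma \ref{lem:basis} (i). So the
middle term on the right of \eqref{eq:rec} eventually vanishes. Also
$|v_\nu^{r+1}(n)|=-v_\nu^{r+1}(n)$ for large $n$.

(iii) All the quantities in \eqref{eq:rec} are non-negative for $\nu=\infty$. So
the recursion reads
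\[
A_j^\infty(n+1)-A_j^\infty(n)=A_{j-1}^\infty(n)+(1+\iota_j)Cn^B ,
\]
and the assertion follows by induction on $j$.

(iv) By \eqref{eq:weight} and \eqref{eq:base}, we have
$d_\nu(x_i\circ f^n)=O(n^B\lambda^n)$. Let $\nu\le m$. Then
$S_\nu(n)\asymp n^{B+1}$. By (i), (ii) and the bound $a_j(n)=O(n^r)=O(n^B)$, we
get $A_r^\nu(n)\asymp n^{B+1}$ and $A_j^\nu(n)=O(n^B)$ for $j<r$. For
$\nu=\infty$ we use (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:basis} (ii),
\[
S_1(n)+\dots+S_m(n)=C\sum_{0\le s<n}s^B ,
\]
which is a polynomial in $n$. So Lemma \ref{lem:degree} and Lemma
\ref{lem:solve} give a constant $c_2\in\Q$ such that, for all large $n$,
\[
\frac{\deg(f^n)}{\lambda^n}=Q(n)+a_r(n),\qquad
Q(n):=A_r^\infty(n)+C\sum_{0\le s<n}s^B+c_2 .
\]
The polynomial $Q$ has degree $B+r$ and positive leading coefficient. Hence
$\delta_f=\lambda$. Finally $a_r(n)\sim cn^\beta$ by Proposition
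\ref{prop:tower}.
\end{proof}

\begin{cor}\label{cor:series}
For the map $f$ of Theorem \ref{thm:main}, there is a rational function $R_f$
such that
\[
D_f(t)-R_f(t)\sim c\,\Gamma(\beta+1)\,(1-\delta_ft)^{-\beta-1}
\]
as $t$ increases to $1/\delta_f$. In particular, $D_f$ has no meromorphic
continuation to a neighborhood of $1/\delta_f$.
\end{cor}

\begin{proof}
Take $R_f(t):=\sum_nQ(n)\delta_f^nt^n$. The coefficients of $D_f-R_f$ are
asymptotic to $cn^\beta\delta_f^n$, so the first assertion is the Abelian theorem
for power series. A meromorphic function cannot grow along a ray with a
non-integral exponent.
\end{proof}

\section{Fractional powers in height growth}\label{sec:height}

We keep the notation of Section \ref{sec:main}. Let $p_1,\dots,p_m$ be distinct
primes congruent to $3$ modulo $4$. Let $P$ be the point with coordinates
$x_\nu=p_\nu$ and $z_j=1$, and write $P_n:=f^n(P)$. The coordinates of $P_n$ are
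positive elements of $\Z[1/(p_1\cdots p_m)]$, and the $x$-coordinates are units
of this ring. In particular the forward orbit of $P$ is well-defined.

\subsection{Local computations}

\begin{lem}\label{lem:finite}
Let $1\le\nu\le m$, and let $F$ be one of the coordinates $x_i$, $z_j$. Then
\[
\log|F(P_n)|_{p_\nu}=d_\nu(F\circ f^n)\log p_\nu .
\]
\end{lem}

\begin{proof}
Put $p=p_\nu$. The formula is clear for monomials in the $x_i$, and for $n=0$.
Since $-1$ is not a square modulo $p$, we have
$|1+y^2|_p=\max\{1,|y^2|_p\}$ for every $y\in\Q$. Each $z_{j-1}^\lambda X_j$ is
the square of a monomial, by the choice of $\lambda$. Moreover
$X_{r+1}+X_{r+1}^{-1}=X_{r+1}^{-1}(1+X_{r+1}^2)$. Therefore the numbers
$\log|z_j(P_n)|_p/(\lambda^n\log p)$ satisfy the recursion \eqref{eq:rec}.
\end{proof}

\begin{lem}\label{lem:infinite}
Put $L_j(n):=\lambda^{-n}\log z_j(P_n)$. For $1\le j\le r$ there is an
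exponential polynomial $E_j$ such that
\[
L_j(n)=E_j(n)+O(\lambda^{-n}),\qquad L_j(n)\asymp n^{B+j}.
\]
Moreover, $\log x_i(P_n)=O(n^B\lambda^n)$ for every $i$.
\end{lem}

\begin{proof}
Put $v:=-\sum_{\nu=1}^m(\log p_\nu)v_\nu\in V\otimes\R$. Then
$\log x^u(P)=u(v)$ for $u\in M$. So the last assertion follows from
\eqref{eq:base}, and we have $\log X_j(P_n)=\lambda^{n+1}v^j(n)$. Since
$v_1^j(s)\le1$, Lemma \ref{lem:basis} (i) shows that $v^j(n)\asymp n^B$ for every
$j$.

We have $L_0=0$ and $L_j\ge0$, because all the factors multiplying $z_j^\lambda$
in the definition of $f$ are at least $1$ at $P_n$. For $y\ge1$ we have
$0\le\log(1+y)-\log y\le\log2$, and the same holds with $y+y^{-1}$ in place of
$1+y$. Hence
\[
L_j(n+1)-L_j(n)=L_{j-1}(n)+v^j(n)+\iota_j\,v^{r+1}(n)+O(\lambda^{-n}).
\]
The partial sums of a sequence which is $O(\lambda^{-n})$ are equal to a constant
plus $O(\lambda^{-n})$. Both assertions on $L_j$ now follow by induction on $j$.
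\end{proof}

\subsection{Zariski density}
We use Laurent's theorem \cite{Lau} in the following form. Let $Y$ be a closed
subvariety of $\G_m^m$ and $\Gamma$ a finitely generated subgroup of
$\G_m^m(\overline\Q)$. Then $Y\cap\Gamma$ is contained in a finite union of
translates of subtori, each of which is contained in $Y$.

\begin{prop}\label{prop:dense}
Every proper closed subset of $\P^N$ contains $P_n$ for only finitely many $n$.
\end{prop}

\begin{proof}
It is enough to show that every non-zero $F\in R$ satisfies $F(P_n)\ne0$ for
large $n$.

Suppose first that $F$ involves only the $x_i$ and vanishes at infinitely many
$P_n$. By Laurent's theorem, there are $n<n'$ such that the $x$-parts of $P_n$
and $P_{n'}$ lie in the same translate of a proper subtorus. So
$x^u(P_n)=x^u(P_{n'})$ for some non-zero $u\in M$. The primes $p_\nu$ are
multiplicatively independent, so \eqref{eq:base} gives
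\[
u\circ(\lambda T)^n=u\circ(\lambda T)^{n'}.
\]
This is impossible, because every eigenvalue of $\lambda T$ has modulus
$\lambda>1$.

In general, write $F=\sum_\alpha F_\alpha(x)z^\alpha$ with all
$F_\alpha\ne0$. For large $n$, each $F_\alpha(P_n)$ is a non-zero rational
number, by the first case, and its height is $O(n^B\lambda^n)$. Hence
\[
\log|F_\alpha(P_n)|=O(n^B\lambda^n).
\]
Let $\alpha$ be the largest exponent for the lexicographic order which compares
the exponents of $z_r,z_{r-1},\dots,z_1$ in turn. By Lemma \ref{lem:infinite},
there is $c_3>0$ such that every other exponent $\alpha'$ satisfies
\[
\log z^\alpha(P_n)-\log z^{\alpha'}(P_n)\ge c_3n^{B+1}\lambda^n
\]
for large $n$. So the term $F_\alpha(P_n)z^\alpha(P_n)$ is larger in absolute
value than the sum of all the others, and $F(P_n)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
The orbit of $P$ is Zariski dense by Proposition \ref{prop:dense}. Only the
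places $p_1,\dots,p_m$ and the archimedean place contribute to $h(P_n)$. Let $n$
be large. By Lemma \ref{lem:finite}, Lemma \ref{lem:solve} (iv) and Lemma
\ref{lem:infinite}, at each of these places $z_r(P_n)$ is the largest coordinate
and has absolute value greater than $1$. Therefore
\[
\frac{h(P_n)}{\lambda^n}=L_r(n)+\sum_{\nu=1}^mA_r^\nu(n)\log p_\nu .
\]
By Lemma \ref{lem:solve} (i), (ii) and Lemma \ref{lem:infinite}, the right hand
side equals
\[
E_r(n)+\sum_{\nu=1}^mS_\nu(n)\log p_\nu+a_r(n)\log p_1+O(1).
\]
The first two terms form an exponential polynomial $E$. This is a real linear
recurrence sequence whose characteristic roots are powers of $\zeta$. Since
$a_r(n)\sim cn^\beta$ and $\beta>0$, the theorem holds with $c'=c\log p_1$.
\end{proof}

\end{document}
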